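\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pst}{P_{\mathrm{st}}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that laminar families have thin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klein and Olver showed how to round a fractional spanning tree so that the load on each cut of a given laminar family grows by a factor below $22$, and the cost by a factor below $5$. We give a short, self-contained proof of their theorem, including its full trade-off between the two factors. The proof consists of one pass of a fractional Kruskal algorithm, followed by an iterative relaxation that is analyzed by counting vertex degrees. It improves the two factors to $20$ and $2$.
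\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph and let $x$ be a point of its spanning tree polytope. Write $\delta(S)$ for the set of edges with exactly one end in $S\subseteq V$. A spanning tree $T$ is \emph{$\alpha$-thin} for a family $\cF\subseteq 2^V$, with respect to $x$, if $|T\cap\delta(S)|\le\alpha\,x(\delta(S))$ for all $S\in\cF$. The strong form~\cite{AGMOS17} of Goddyn's thin tree conjecture~\cite{God04} amounts to saying that a universal constant $\alpha$ can be achieved for $\cF=2^V$. This paper is about \emph{laminar} families, in which any two members are disjoint or nested.

\paragraph{Progress for all cuts.}
For graphs on $n$ vertices, Asadpour et al.~\cite{AGMOS17} obtained $\alpha=O(\log n/\log\log n)$. Anari and Oveis Gharan~\cite{AO15} reduced this, non-constructively, to a polynomial in $\log\log n$. Two recent preprints of OpenAI~\cite{OAI26a,OAI26b} give a proof of the conjecture and a polynomial-time algorithm. They build on~\cite{AO15} and on the solution of the Kadison--Singer problem, and we do not use them.

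\paragraph{Prescribed families of cuts.}
When $\cF$ consists of the singletons, Singh and Lau~\cite{SL15} exceed integer degree bounds by at most one, at no loss in cost. For a chain, Olver and Zenklusen~\cite{OZ18} achieved constant thinness, and Linhares and Swamy~\cite{LS18} added a cost guarantee. For a laminar family, Bansal et al.~\cite{BKKNP13} obtained an additive error of $O(\log n)$.

The first constant for laminar families is due to Klein and Olver~\cite{KO23}. For every $\eta>2$, they find a tree of cost at most $\eta\,c(x)$ and thinness $\eta(2\eta+3)/(\eta-2)$. The smallest value of this expression is $11+4\sqrt7\approx21.58$. Their theorem has since been applied to near-minimum cuts~\cite{KOY26a} and to Pritchard's conjecture~\cite{KOY26b}. Very recently, Blauth and Zenklusen~\cite{BZ26} obtained thinness $26$ with cost at most $c(x)$.

\paragraph{Our results.}
We give a simpler proof of the theorem of Klein and Olver. It yields a $20$-thin tree of cost at most $2c(x)$, which implies their statement for every $\eta>2$. We keep their plan, which is to make the constrained sets tight and then apply iterative relaxation. Both halves become much shorter.

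In the first half, \cite{KO23} computes an optimal partition of a contracted graph for each set, proves that the parts are well connected, and assembles a new fractional tree from pieces. Here one greedy pass produces the new point and all the partitions together, and laminarity is automatic.

In the second half, \cite{KO23} refines the matroid, chooses an uncrossed basis of tight constraints with a maximality property, and passes tokens up the family. Sets with one child and sets with two children each need an analysis of fractional parts. Our main observation is that the tokens form a weight on the \emph{vertices}, and that every set that matters has \emph{integer} weight. Leaves then weigh at least $4$, and a set outweighs its only child by at least $2$. Sets with several children need not be examined, and no basis of constraints is chosen.

\paragraph{Other related work.}
The notion of alignment, and the idea of discarding a cut in favor of a nested one, come from~\cite{KO23}; Algorithm~\ref{alg:round} is a variant of the algorithm there. The weights $1-z_e$ are the usual tokens for degree bounds~\cite{BKN09,SL15}, and comparing leaves with branching nodes is familiar from Jain's work~\cite{Jai01}. Algorithm~\ref{alg:kruskal} is an instance of Edmonds' greedy algorithm for polymatroids~\cite{Edm70}.

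The closest recent work is~\cite{BZ26}. Its weak alignment lemma already allows any scaling factor $\eta>1$, with the same ratio $\eta/(\eta-1)$ as our Theorem~\ref{thm:reduction}. It also uses a degree-like load, which counts cut edges once and certain internal edges twice. To preserve the cost exactly, that paper works with direct sums of matroids and proxy constraints, rounds up edges of value at least $1/2$, and recovers the cost through pipage rounding and Lagrangian duality. We need none of these steps. Their cost guarantee is better than ours, but their thinness does not reach the constant of~\cite{KO23}.

\section{Preliminaries and Results}

\subsection{Notation}

Graphs may have parallel edges but no loops. Let $E(U)$ be the set of edges with both ends in $U\subseteq V$, and for $F\subseteq E$ put $\delta_F(U)=\delta(U)\cap F$. For a vector $z\in\mathbb R^E$, put $z(F)=\sum_{e\in F}z_e$ and $\supp(z)=\{e:z_e\neq0\}$. Edges have costs $c_e\ge0$, and $c(z)=\sum_e c_ez_e$. We identify a tree with its incidence vector. Members of laminar families are nonempty, so such a family has fewer than $2|V|$ members. All numerical input is rational.

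\subsection{Polyhedral Background}\label{sec:background}

Call $z\in\mathbb R^E_{\ge0}$ a \emph{fractional forest} if $z(E(U))\le|U|-1$ for every nonempty $U\subseteq V$, and call $U$ \emph{tight} if equality holds. By Edmonds' theorem~\cite{Edm70}, the convex hull $\Pst$ of the spanning trees of $G$ consists of the fractional forests for which $V$ is tight.

Singletons are tight. If two tight sets $U$ and $W$ intersect, then their union is tight, because
\[
z(E(U\cup W))\ge z(E(U))+z(E(W))-z(E(U\cap W))\ge|U\cup W|-1 .
\]
So the maximal tight sets partition $V$. We call them the \emph{clusters} of $z$.

We use two standard algorithmic facts~\cite{GLS88}. A submodular function given by a value oracle can be minimized in polynomial time. An optimal vertex of a rational polytope can be found in polynomial time, given a polynomial-time separation routine. Apply the first fact to $|U|-1-z(E(U))$, over the sets $U$ containing two given vertices. This lets us separate over $\Pst$, compute clusters, and find how far a coordinate of a fractional forest can be raised.

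The following sparsity bound is well known (compare~\cite{SL15,GZ10}). We include a proof.

\begin{lemma}\label{lem:sparse}
Let $z$ be a vertex of the polytope obtained from a face of $\Pst$ by adding linear inequalities. If $t$ of the added inequalities hold with equality at $z$, then $t\ge|\supp(z)|-(|V|-1)$.
\end{lemma}
\begin{proof}
Let $R$ be the smallest face of $\Pst$ containing $z$. Then $t\ge\dim R$, as otherwise $z$ could be moved both ways along a line in $R$ while keeping the $t$ equalities.

Fix a tree $T\in R$. Each $e\in\supp(z)\setminus T$ belongs to some tree $T'\in R$. On the path in $T$ between the ends of $e$, choose an edge $f$ joining the two components of $T'-e$. The trees $T+e-f$ and $T'-e+f$ have the same midpoint as $T$ and $T'$, so they lie in the face $R$. The directions from $T$ to $T+e-f$, one for each $e$, are linearly independent. Hence $\dim R\ge|\supp(z)\setminus T|\ge|\supp(z)|-(|V|-1)$.
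\end{proof}

\subsection{Our Results}

An \emph{instance} consists of a connected graph $G$ with costs $c\ge0$, a laminar family $\cL\subseteq2^V$, and a point $x\in\Pst$. Since $\delta(V)=\emptyset$, we may assume that $V\in\cL$.

\begin{theorem}[Main]\label{thm:main}
For any instance and any rational $\eta>1$, one can find in polynomial time a spanning tree $T$ with $c(T)\le\eta\,c(x)$ and
\[
|T\cap\delta(S)|\le\frac{2\eta(\eta+3)}{\eta-1}\,x(\delta(S))\qquad\text{for all }S\in\cL .
\]
\end{theorem}

The thinness is $20$ for $\eta=2$, and $18$ for $\eta=3$. The first of these gives the main theorem of~\cite{KO23}.

\begin{corollary}[Klein and Olver]
For any instance and any $\eta>2$, one can find in polynomial time a spanning tree $T$ with $c(T)\le\eta\,c(x)$ and $|T\cap\delta(S)|\le\frac{2\eta+3}{1-2/\eta}\,x(\delta(S))$ for all $S\in\cL$.
\end{corollary}
\begin{proof}
A $20$-thin tree of cost at most $2c(x)$ suffices, since
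\[
\frac{2\eta+3}{1-2/\eta}=11+2(\eta-2)+\frac{14}{\eta-2}\ge11+4\sqrt7>20 .\qedhere
\]
\end{proof}

\subsection{Proof Overview}

\begin{definition}[\cite{KO23}]
Given a laminar family $\cK$, a point $z\in\Pst$ is \emph{$\cK$-aligned} if every member of $\cK$ is tight for $z$.
\end{definition}

Theorem~\ref{thm:main} follows from the next two statements, which are proved in Sections~\ref{sec:reduction} and~\ref{sec:rounding}.

\begin{theorem}[Reduction]\label{thm:reduction}
For any instance and any rational $\eta>1$, one can find in polynomial time a laminar family $\cK$ and a $\cK$-aligned point $z\le\eta x$ such that every $S\in\cL\setminus\{V\}$ is a disjoint union of at most $\frac{\eta}{\eta-1}\,x(\delta(S))$ members of $\cK$.
\end{theorem}

\begin{theorem}[Rounding]\label{thm:rounding}
Given a laminar family $\cK$ and a $\cK$-aligned point $z$, one can find in polynomial time a spanning tree $T$ with $c(T)\le c(z)$ and $|T\cap\delta(U)|\le2\lceil z(\delta(U))\rceil+2$ for all $U\in\cK$.
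\end{theorem}

The corresponding rounding bound in~\cite{KO23} is smaller by one. Giving up this unit is what lets us ignore sets with two children, and the reduction more than makes up for it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the two theorems in turn. Then $c(T)\le c(z)\le\eta\,c(x)$. Let $S\in\cL\setminus\{V\}$ be the disjoint union of $U_1,\dots,U_\ell\in\cK$, where $\ell\le\frac{\eta}{\eta-1}x(\delta(S))$. As the $U_i$ are tight, the edges joining two of them have total $z$-value at most $(|S|-1)-\sum_i(|U_i|-1)=\ell-1$. So $\sum_i z(\delta(U_i))\le z(\delta(S))+2\ell$, and
\[
|T\cap\delta(S)|\le\sum_{i=1}^{\ell}\bigl(2z(\delta(U_i))+4\bigr)\le2z(\delta(S))+8\ell\le\Bigl(2\eta+\frac{8\eta}{\eta-1}\Bigr)x(\delta(S)).\qedhere
\]
\end{proof}

\section{Reduction to aligned points via Kruskal's algorithm}\label{sec:reduction}

We grow a fractional forest under the capacities $\eta x$, filling the inside of each set before using any edge that leaves it.

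\begin{algorithm}[ht]
\caption{Fractional Kruskal}\label{alg:kruskal}
\begin{algorithmic}[1]
\State $z\gets0$ and $\cK\gets\emptyset$.
\For{$S\in\cL$, in order of nondecreasing size}
\State For each $e\in E(S)$ in turn, raise $z_e$ until $z_e=\eta x_e$ or some tight set contains both ends of $e$.
\State Add to $\cK$ the clusters of $z$ that are contained in $S$.
\EndFor
\State \Return $z$ and $\cK$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Run Algorithm~\ref{alg:kruskal}. It takes polynomial time by Section~\ref{sec:background}, since any common denominator of the numbers $\eta x_e$ remains one for $z$. Throughout, $z$ is a fractional forest with $z\le\eta x$. As $z$ only increases, tight sets stay tight and clusters only merge. Hence $\cK$ is laminar, and its members are tight at the end.

Consider $z$ at the end of the round for $S$. Every set handled so far is contained in $S$ or disjoint from it, so $z(\delta(S))=0$. A set $U$ meeting both $S$ and $V\setminus S$ therefore has
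\[
z(E(U))\le(|U\cap S|-1)+(|U\setminus S|-1)=|U|-2,
\]
and is not tight. Thus $S$ is a disjoint union of clusters $U_1,\dots,U_\ell$, all of which enter $\cK$.

Let $B$ be the set of edges joining two different $U_i$. No tight set contains both ends of such an edge, so each was raised to its capacity. Consequently
\begin{equation}\label{eq:between}
\eta\,x(B)=z(B)=z(E(S))-\sum_{i=1}^{\ell}(|U_i|-1)\le\ell-1 .
\end{equation}

If $S\neq V$, then every spanning tree has at least $\ell$ edges between the $\ell+1$ parts $U_1,\dots,U_\ell$ and $V\setminus S$. Since $x$ is a convex combination of spanning trees, \eqref{eq:between} gives
\[
\ell\le x(B)+x(\delta(S))\le\ell/\eta+x(\delta(S)),
\]
which is the required bound on $\ell$. If $S=V$, the same reasoning gives $\ell-1\le x(B)\le(\ell-1)/\eta$, and so $\ell=1$. Thus $V$ is tight at the end, and $z\in\Pst$.
\end{proof}

\section{Rounding aligned points via a degree count}\label{sec:rounding}

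Let $Q$ be the face of $\Pst$ on which all members of $\cK$ are tight. Algorithm~\ref{alg:round} maintains a point $z\in Q$, a set $F$ of undecided edges, and a family $\cA\subseteq\cK$ of \emph{active} sets. Each active set $U$ has an integer budget $b_U\ge z(\delta_F(U))$. The aim is to use at most $2b_U+2$ edges of $\delta_F(U)$. We discard a set when this aim holds trivially or follows from the aim for another set.

\begin{definition}\label{def:redundant}
An active set $U$ is \emph{redundant} if
\begin{enumerate}[(a)]
\item $|\delta_F(U)|\le2b_U+2$, or
\item $|\delta_F(U)\setminus\delta_F(W)|\le2(b_U-b_W)$ for some active set $W\neq U$.
\end{enumerate}
\end{definition}

\begin{algorithm}[ht]
\caption{Iterative relaxation}\label{alg:round}
\begin{algorithmic}[1]
\State $F\gets E$, $\cA\gets\cK$, and $b_U\gets\lceil z(\delta(U))\rceil$ for each $U\in\cK$.
\Loop
\State\label{line:lp} Replace $z$ by a cheapest vertex of
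\Statex \hspace{4em}$\{\,w\in Q:\ w_e=z_e\text{ for }e\notin F,\ \ w(\delta_F(U))\le b_U\text{ for }U\in\cA\,\}$.
\For{each $e\in F$ with $z_e\in\{0,1\}$}
\State\label{line:fix} Remove $e$ from $F$, and subtract $z_e$ from $b_U$ for each $U\in\cA$ with $e\in\delta(U)$.
\EndFor
\State If $F=\emptyset$, \Return the spanning tree $T=\supp(z)$.
\State\label{line:drop} Remove one redundant set from $\cA$.
\EndLoop
\end{algorithmic}
\end{algorithm}

Line~\ref{line:fix} does not change the slack $b_U-z(\delta_F(U))$ of any active set. So the current point is always feasible in line~\ref{line:lp}, and its cost never increases. We first check the output, and then show that line~\ref{line:drop} can always be carried out.

\begin{lemma}\label{lem:output}
Suppose that the algorithm returns $T$. Then, at every moment of the run, every active set $U$ satisfies $|T\cap\delta_F(U)|\le2b_U+2$.
\end{lemma}
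\begin{proof}
We go backwards in time. At the end, $F=\emptyset$ and $b_U\ge0$, so the inequality holds. Undoing line~\ref{line:fix} for an edge $e\in\delta(U)$ adds $z_e$ to the left side and $2z_e$ to the right side. Undoing line~\ref{line:drop} makes one redundant set $U$ active again. In case (a) its inequality is immediate. In case (b) the inequality for $W$ is already known, and so
\[
|T\cap\delta_F(U)|\le|T\cap\delta_F(W)|+|\delta_F(U)\setminus\delta_F(W)|\le(2b_W+2)+2(b_U-b_W)=2b_U+2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:progress}
Whenever line~\ref{line:drop} is reached, some active set is redundant.
\end{lemma}
\begin{proof}
Suppose not. At this point $F=\{e:0<z_e<1\}$ is nonempty. Let $\cT$ be the family of active sets with $z(\delta_F(U))=b_U$. Put $y_e=1-z_e$ for $e\in F$ and $y_e=0$ otherwise. The equations $w_e=z_e\in\{0,1\}$ in line~\ref{line:lp} define a face of $Q$, so Lemma~\ref{lem:sparse} gives
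\begin{equation}\label{eq:many}
|\cT|\ge|\supp(z)|-(|V|-1)=y(E)>0 .
\end{equation}
Define the \emph{weight} of a set $X\subseteq V$ to be its total $y$-degree,
\[
d(X)=\sum_{v\in X}y(\delta(\{v\}))=2y(E(X))+y(\delta(X)).
\]
For $U\in\cT$, both $y(E(U))=|\supp(z)\cap E(U)|-(|U|-1)$ and $y(\delta(U))=|\delta_F(U)|-b_U$ are integers. Hence $d(U)$ is an integer. We prove two lower bounds on weights.

\medskip\noindent\textbf{Every $U\in\cT$ has $d(U)\ge4$.}
As (a) fails, $|\delta_F(U)|\ge2b_U+3$. In particular $\delta_F(U)$ is nonempty, so the integer $b_U=z(\delta_F(U))$ is at least $1$. Thus $d(U)\ge|\delta_F(U)|-b_U\ge b_U+3\ge4$.

\medskip\noindent\textbf{If $W\subsetneq U$ are in $\cT$, then $d(U\setminus W)\ge2$.}
Suppose first that one of $\delta_F(U)$ and $\delta_F(W)$ contains the other. Let $D$ be their difference. Then $k=z(D)=|b_U-b_W|$ is an integer, and $|D|\ge2k+1$ because (b) fails for the set with the larger cut. So $D$ is nonempty, $k\ge1$, and $y(D)=|D|-k\ge2$. Every edge of $D$ has an end in $U\setminus W$, which gives the bound.

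Otherwise there are edges $f\in\delta_F(W)\setminus\delta_F(U)$ and $g\in\delta_F(U)\setminus\delta_F(W)$. The set $J=E(U)\setminus E(W)$ contains $f$, so the integer $y(J)=y(E(U))-y(E(W))$ is at least $1$. The edge $g$ is not in $J$, and every edge of $J\cup\{g\}$ has an end in $U\setminus W$. Hence $d(U\setminus W)\ge y(J)+y_g>1$. Since $d(U\setminus W)=d(U)-d(W)$ is an integer, it is at least $2$.

\medskip
Now view $\cT$ as a forest under inclusion, with $p$ leaves and $q$ sets that have exactly one child. Fewer than $p$ sets have two or more children, so $|\cT|<2p+q$. The $p$ leaves and the $q$ differences between a set and its only child are pairwise disjoint. Therefore
\[
2y(E)=d(V)\ge4p+2q>2|\cT|,
\]
which contradicts~\eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By Lemma~\ref{lem:progress}, every iteration but the last removes an active set. So Algorithm~\ref{alg:round} returns a tree after solving at most $|\cK|+1\le2|V|$ linear programs, each in polynomial time. The cost never increases, and Lemma~\ref{lem:output}, applied at the start of the run, gives the bounds on the cuts.
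\end{proof}

\section{Conclusion}

The proof rests on two facts. After a constant scaling, each set $S$ of the family splits into $O(x(\delta(S)))$ tight sets. On a tight set, a bound on the cut is a bound on a sum of vertex degrees, and such sums are easy to count along a laminar family.

We do not know the best thinness achievable for laminar families; Theorem~\ref{thm:main} shows that it is at most $18$. It would also be interesting to know whether the exact cost guarantee of~\cite{BZ26} has an equally short proof.

\begin{thebibliography}{AGMOS17}
\small

\bibitem[AGMOS17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Operations Research} 65(4):1043--1061, 2017.

\bibitem[AO15]{AO15}
N.~Anari and S.~Oveis Gharan.
Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP.
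In \emph{FOCS}, pages 20--39, 2015.

\bibitem[BKKNP13]{BKKNP13}
N.~Bansal, R.~Khandekar, J.~K\"onemann, V.~Nagarajan, and B.~Peis.
On generalizations of network design problems with degree bounds.
\emph{Mathematical Programming} 141, 2013.

\bibitem[BKN09]{BKN09}
N.~Bansal, R.~Khandekar, and V.~Nagarajan.
Additive guarantees for degree-bounded directed network design.
\emph{SIAM Journal on Computing} 39(4), 2009.

\bibitem[BZ26]{BZ26}
J.~Blauth and R.~Zenklusen.
A framework for cost-preserving rounding with applications to laminar thin trees.
arXiv:2611.18399, 2026.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

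\bibitem[God04]{God04}
L.~A. Goddyn.
Some open problems I like.
Online problem list, 2004.

\bibitem[GZ10]{GZ10}
F.~Grandoni and R.~Zenklusen.
Optimization with more than one budget.
arXiv:1002.2147, 2010.

\bibitem[Jai01]{Jai01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica} 21(1):39--60, 2001.

\bibitem[KO23]{KO23}
N.~Klein and N.~Olver.
Thin trees for laminar families.
In \emph{FOCS}, pages 50--59, 2023. arXiv:2304.07674.

\bibitem[KOY26a]{KOY26a}
N.~Klein, N.~Olver, and Z.~S. Yeoh.
Thin trees for near minimum cuts.
In \emph{ICALP}, 2026. arXiv:2605.12669.

\bibitem[KOY26b]{KOY26b}
N.~Klein, N.~Olver, and Z.~S. Yeoh.
Removing spanning trees better than Nash-Williams.
arXiv:2612.02321, 2026.

\bibitem[LS18]{LS18}
A.~Linhares and C.~Swamy.
Approximating min-cost chain-constrained spanning trees: a reduction from weighted to unweighted problems.
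\emph{Mathematical Programming} 172, 2018.

\bibitem[OAI26a]{OAI26a}
OpenAI.
The strong thin tree conjecture.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[OAI26b]{OAI26b}
OpenAI.
A polynomial-time construction of strong thin trees.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[OZ18]{OZ18}
N.~Olver and R.~Zenklusen.
Chain-constrained spanning trees.
\emph{Mathematical Programming} 167, 2018.

\bibitem[SL15]{SL15}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
\emph{Journal of the ACM} 62(1), 2015.

\end{thebibliography}

\end{document}
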